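# Mass formulas for local Galois representations: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava and Kedlaya proved mass formulas, valid over every local field, for Galois representations into the Weyl groups of types $A$ and $B$. We show that these groups and their products are the only finite linear groups with such a formula. We also answer Kedlaya's question on Weyl groups: the mass formula holds in residue characteristic $p$ exactly when $p$ is not a torsion prime.

## 1. Introduction

Let $K$ be a nonarchimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $V$ be a finite-dimensional complex vector space and $\Gamma\subset GL(V)$ a finite group. Put
$$M(K,\Gamma)=\frac1{|\Gamma|}\sum_{\rho:G_K\to\Gamma}q^{-a(\rho)},\qquad T_\Gamma(x)=\sum_{[g]}x^{\operatorname{codim}V^g}.$$
Here $\rho$ runs over continuous homomorphisms, $a$ is the Artin conductor, and $[g]$ runs over conjugacy classes.

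Kedlaya [K] calls $\Gamma$ *uniform* for a class of local fields if $M(K,\Gamma)$ is given on that class by one integer polynomial in $q^{-1}$. If $q\equiv1\pmod{|\Gamma|}$, then $M(K,\Gamma)=T_\Gamma(q^{-1})$. Uniformity for all $K$ with $p\nmid|\Gamma|$ is equivalent to rationality of the character table [K, Cor. 5.4, 5.5]. The difficulty is wild ramification.

### Previous results

Building on Serre [S1], Bhargava [Bh] proved that $S_n$ is uniform for all local fields. Kedlaya proved the same for $W(B_n)$. He showed that $W(G_2)$ is uniform for odd $p$ but not for $p=2$. Gulotta [K, Appendix] proved the formula for $W(D_n)$ with $p$ odd, and found by computer that it fails for $W(D_4)$ over $\mathbb Q_2$.

Kedlaya asked in which residue characteristics each Weyl group is uniform [K, Question 7.1]. He left open $D_n$ ($n\ge5$) at $2$, and $F_4,E_6,E_7,E_8$ at the primes dividing their orders.

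Wood [W] obtained formulas for iterated wreath products by replacing the Artin conductor with other weights. She also showed that the dihedral subgroup of order $8$ in $S_4$ is not uniform. Johnson [J] studied further weights. Wood and Yasuda [WY, Y] related masses to quotient singularities, and Bhargava's formula to the Hilbert scheme of points. To my knowledge, Kedlaya's remaining cases have stayed open, and no classification of uniform groups was known.

### New results

Call $\Gamma$ *special* if it is a product of Weyl groups of types $A$ and $B$, acting on the sum of their reflection representations and a trivial representation. The trivial group is special. All implied constants below depend only on the linear group, and not on $K$.

**Theorem A.** *A finite group $\Gamma\subset GL(V)$ is uniform for all local fields if and only if it is special. More precisely, suppose that the character of $V$ is rational and $\Gamma$ is not special. Then there are a prime $p$ and an integer $r$ such that*
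$$M(K,\Gamma)\le T_\Gamma(q^{-1})-q^{-r}+O(q^{-r-1})\tag{1}$$
*for all local fields $K$ of residue characteristic $p$.*

Thus the formula fails for every such $K$ with $q$ large, in both mixed and equal characteristic. Adjoining roots of unity cannot repair it. For example, a permutation group counted by discriminant is uniform if and only if it is a Young subgroup.

The *torsion primes* of an irreducible Weyl group are the primes at which the corresponding simply connected compact group has torsion in its integral cohomology. We use $Sp(n)$ for type $B_n=C_n$. These primes were determined by Borel [Bo]. The table lists them together with the exponent $r$ used below.

| Type | Torsion primes |
|---|---|
| $A_n$, $B_n$ | none |
| $G_2$ | $2$ ($r=2$) |
| $D_n$, $n\ge4$ | $2$ ($r=4$) |
| $F_4$ | $2$ ($r=4$), $3$ ($r=4$) |
| $E_6$, $E_7$ | $2$ ($r=4$), $3$ ($r=6$) |
| $E_8$ | $2$ ($r=4$), $3$ ($r=6$), $5$ ($r=8$) |

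**Theorem B.** *Let $W$ be an irreducible Weyl group. If $p$ is not a torsion prime, then $M(K,W)=T_W(q^{-1})$ for every local field of residue characteristic $p$. If $p$ is a torsion prime, then (1) holds with the tabulated $r$.*

This gives new wild mass formulas for $E_6$ at $5$, for $E_7$ at $5$ and $7$, and for $E_8$ at $7$.

In Kedlaya's terms, let $S$ be a set of primes containing at least one non-torsion prime. Then $W$ is uniform for residue characteristics in $S$ exactly when $S$ contains no torsion prime. We do not study whether a polynomial other than $T_W$ can work on a set consisting only of torsion primes.

### Method

We stratify the mass by the fixed space of inertia. The local Langlands correspondence shows that a stratum of codimension $r$ contributes $O(q^{-r})$ (§3). Strata with special stabilizer can be evaluated exactly (§4). The minimal remaining stabilizers act freely or have type $G_2$, $D_4$ or $F_4$. We show that each loses mass at a suitable prime, and that these losses cannot cancel (§§5–6). No computer calculation is used.

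## 2. Notation and the classical masses

We use ramification theory and local class field theory as in [S2]. Write $G=G_K$, with inertia group $I$, upper ramification groups $G^u$, and tame quotient $G^t=G/G^{0+}$. Fix $\tau\in I$ topologically generating a complement to $G^{0+}$ in $I$.

Let $H\subset GL(V)$ be finite, and put $c(A)=\operatorname{codim}V^A$ for $A\subset H$. Given $\rho:G\to H$, we always write
$$Q=\rho(G^{0+}),\qquad Q^u=\rho(G^u)\quad(u>0),\qquad t=\rho(\tau).$$
Then $\rho(I)=Q\rtimes\langle t\rangle$, and
$$a(\rho)=c(\rho(I))+s(\rho),\qquad s(\rho)=\int_0^\infty c(Q^u)\,du.$$
The Swan conductor $s=s(\rho)$ is an integer. A *break* is a number $u>0$ with $Q^u\ne Q^{u+}$. Each $Q^u/Q^{u+}$ is elementary abelian. Call $\rho$ *elliptic* if $V^{\rho(I)}=0$, and call $g\in H$ elliptic if $V^g=0$.

The *weight* of a set of homomorphisms $G\to H$ is $|H|^{-1}\sum q^{-s(\rho)}$. A set is *negligible* if its weight is $O(q^{-1})$. We use two elementary facts repeatedly:

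- The homomorphisms with $Q$ conjugate to $A$ have the same weight as those into $N_H(A)$ with $Q=A$. The analogous statement holds for any object canonically attached to $\rho$.
- At most $|H|$ tame homomorphisms have $t$ in a given conjugacy class.

For a separable extension $L/K$ with invariants $e,f$ and different $\mathfrak D$, put $\delta_L=v_L(\mathfrak D)-e+1$. Then
$$s(\operatorname{Ind}_{L/K}\sigma)=f\,(s(\sigma)+\delta_L\dim\sigma).\tag{2}$$
Serre's formula [S1], in the form of [K, §4], says that for fixed $e$ and $f$,
$$\sum_L \frac{q^{-f\delta_L}}{|\operatorname{Aut}(L/K)|}=\frac1f.\tag{3}$$
The next lemma reformulates the computations of Bhargava and Kedlaya.

**Lemma 2.1.** *For $R=S_n$ or $W(B_n)$, the weight of $\operatorname{Hom}(G,R)$ is the number of conjugacy classes of $R$. For each partition $\lambda$ of $n$, the elliptic homomorphisms to $W(B_n)$ whose inertia orbits on the $n$ coordinate axes have sizes $\lambda$ have weight $1$.*

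*Proof.* By (3) and the exponential formula, the weights for $S_n$ have generating function
$$\exp\Big(\sum_{e,f}x^{ef}/f\Big)=\prod_e(1-x^e)^{-1}.$$
A homomorphism to $W(B_n)$ corresponds to an étale algebra $\prod L_i$ of degree $n$ with characters $\chi_i:G_{L_i}\to\{\pm1\}$. Its representation is $\bigoplus\operatorname{Ind}\chi_i$, which is elliptic exactly when every $\chi_i$ is ramified.

Over each $L_i$ the unramified characters have weight $1$. So do the ramified ones, by (3) with $e=2$, $f=1$. By (2), the generating function for $W(B_n)$ is therefore $\prod_e(1-x^e)^{-2}$. Keeping only ramified characters, and marking inertia orbits of size $e$ by $y_e$, gives $\prod_e(1-y_e)^{-1}$. ∎

## 3. Two estimates for arbitrary finite linear groups

**Proposition 3.1.** *The weight of $\operatorname{Hom}(G,H)$ is $O(1)$. The homomorphisms with $s\ge|H|(\dim V)^3$ form a negligible set.*

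The first step below counts Galois representations through division algebras, an idea from the numerical Langlands correspondence [T, KZ, H].

*Proof.* **Step 1.** Let $\mathcal I(n,s)$ be the set of irreducible $n$-dimensional representations of $I$, up to isomorphism, that extend to the Weil group and have Swan conductor at most $s$. We claim that
$$|\mathcal I(n,s)|\le(q-1)q^s.\tag{4}$$

Let $D$ be a central division algebra of degree $n$ over $K$, with uniformizer $\Pi$. The local Langlands and Jacquet–Langlands correspondences inject the irreducible $n$-dimensional Weil group representations into the irreducible smooth representations of $D^\times$. This injection respects character twists and depth, in every characteristic [ABPS, §2]. In particular, Swan conductor at most $s$ implies triviality on $U_D^{s+1}=1+\Pi^{s+1}\mathcal O_D$.

An extension of $\sigma\in\mathcal I(n,s)$ has no nontrivial unramified self-twist. By Clifford theory, the corresponding representation of $D^\times$ remains irreducible on $\mathcal O_D^\times$. This restriction determines it up to unramified twist, and so determines $\sigma$.

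Hence $|\mathcal I(n,s)|$ is at most the number of $\Pi$-invariant irreducible characters of $A_s=\mathcal O_D^\times/U_D^{s+1}$. That is the number of $A_s$-conjugacy classes in the coset $A_s\Pi$.

Every uniformizer $\Pi'$ acts on the residue field of $D$ by a generator $\phi$ of $\operatorname{Gal}(\mathbb F_{q^n}/\mathbb F_q)$. So there are $q-1$ classes for $s=0$. For $s\ge1$, conjugation by $1+y\Pi'^s$ multiplies $\Pi'$ by $1+(y-\phi y)\Pi'^s$ modulo $U_D^{s+1}$. The image of $1-\phi$ has index $q$. Thus at most $q$ classes at level $s$ lie above each class at level $s-1$, proving (4).

**Step 2.** Put $h=|H|$, $\ell=\lfloor s/n\rfloor$ and $B=\mathcal O_K^\times/U_K^{\ell+1}$. The characters of $B$ act on $\mathcal I(n,s)$ by twisting, with stabilizers of order at most $n^2$. Each orbit contains at most $|B[nh]|$ members with $(\det\sigma)^h=1$.

If $v(x^{nh}-1)\ge\ell+1$, then $v(x-\zeta)\ge(\ell+1)/nh$ for some root $\zeta$ of $X^{nh}-1$. Therefore $|B[nh]|\le nh\,q^{\ell-\lfloor\ell/nh\rfloor}$. Since $|B|=(q-1)q^\ell$, we obtain
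$$\#\{\sigma\in\mathcal I(n,s):(\det\sigma)^h=1\}\le n^3h\,q^{s-\lfloor s/(n^2h)\rfloor}.$$
So the sum of $q^{-s(\sigma)}$ over all such $\sigma$ of dimension $n$ is $O(1)$. The terms with $s(\sigma)\ge n^2h$ contribute $O(q^{-1})$.

**Step 3.** For any $\rho$, the representation $V|_I$ is a sum of at most $\dim V$ Frobenius orbits of irreducible representations. An orbit of length $f$ is determined by one member $\sigma$, and contributes the factor $q^{-fs(\sigma)}$. Step 2 applies to $\sigma$ over the unramified extension of degree $f$.

The isomorphism class of $V|_I$ determines the kernel of $\rho|_I$, so it comes from $O(1)$ homomorphisms. This proves the first assertion. If $s(\rho)\ge h(\dim V)^3$, some constituent has Swan conductor at least $h(\dim V)^2$, which proves the second. ∎

The second estimate takes account of tame inertia. Let $\varpi$ be a uniformizer of $K$. For $j\in\mathbb Z_{(p)}$, let $\theta(j)$ be the residue of $\tau(\varpi^j)/\varpi^j$. This defines an isomorphism $\theta:\mathbb Z_{(p)}/\mathbb Z\to\overline{\mathbb F}_p^\times$.

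For a $p$-group $A$ normalized by $t$, choose a $t$-stable normal series with elementary abelian factors. Let $\mu(A,j)$ be the total multiplicity of the eigenvalue $\theta(j)$ of $t$ on these factors. The multiplicities for $j\in(n,n+1]$ add up to $\log_p|A|$.

Let $J$ be the set of positive rationals with numerator and denominator prime to $p$. Define
$$d=d(\rho)=\sum_{j\in J}\mu(Q^j,j),$$
and call $\rho$ *dominant* if $d\ge s$.

**Lemma 3.2.**

(a) *The non-dominant homomorphisms form a negligible set.*

(b) *Fix a normal $p$-subgroup $A$ of $H$, a conjugacy class $\mathcal C$ of $H/A$, and $0<u<p/(p-1)$. Consider the $\rho$ with $Q\subset A$, with $tA\in\mathcal C$, with all breaks at most $u$, and with*
$$s\ge\sum_{j\in J,\ j\le u}\mu(A,j).$$
*Their weight is at most $1$.*

(c) *If $Q\ne1$, the smallest break $u_1$ lies in $\mathbb Z_{(p)}$ and satisfies $\mu(Q,u_1)>0$.*

*Proof.* Let $M$ be a finite $\mathbb F_p[G^t]$-module. We first show that
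$$|Z^1(G/G^{u+},M)|\le|M|^{1+\epsilon}\,q^{\sum_{j\in J,\,j\le u}\mu(M,j)},\tag{5}$$
where $\epsilon=0$ if $u<p/(p-1)$, and $\epsilon=1$ otherwise.

The group $H^1(G^t,M)=H^1(\hat{\mathbb Z},M^I)$ has order $|M^G|$, so $|Z^1(G^t,M)|=|M|$. It remains to bound the number of restrictions of cocycles to wild inertia.

Choose a finite tame Galois extension $F/K$ splitting $M$, with group $\Delta$ and ramification index $e$. The map $G_F\to G_F^t$ splits. Hence class field theory identifies $\operatorname{Hom}_G(G^{0+}/G^{u+},M)$ with the $\Delta$-homomorphisms $U_F^1\to M$ trivial on $U_F^i$ for $i>eu$.

The $i$-th graded piece of $U_F^1/(U_F^1)^p$ is a quotient of $\mathfrak m_F^i/\mathfrak m_F^{i+1}$. It vanishes when $p\mid i$, except possibly for one piece of order $p$, in characteristic zero, at $i/e=pv_K(p)/(p-1)$. By Galois descent,
$$|\operatorname{Hom}_\Delta(\mathfrak m_F^i/\mathfrak m_F^{i+1},M)|=q^{\mu(M,i/e)}.$$
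This proves (5). Applying the same description to a chief factor of $\rho(G)$ at the top of $Q/Q^{u_1+}$ proves (c).

For (b), fix the tame quotient $\bar\rho:G\to H/A$. Lift it through the factors inside $A$ of a chief series of the preimage of $\bar\rho(G)$. These factors are centralized by $A$, so they are tame modules. At each stage the lifts trivial on $G^{u+}$, if any exist, form a torsor under the group in (5). There are therefore at most $|A|q^{\sum_{j\in J,\,j\le u}\mu(A,j)}$ lifts. There are at most $|H/A|$ choices of $\bar\rho$, and (b) follows.

For (a), Proposition 3.1 lets us bound $s$. The breaks are then bounded, with denominators dividing $|H|$. So there are $O(1)$ choices for the filtration $(Q^u)$ and the tame quotient $G\to N_H(Q)/Q$. These data determine $d$ and $s$. Refine the filtration to a chief series, and apply (5) to each factor at its own break. This gives $O(q^d)$ homomorphisms, of weight $O(q^{d-s})$. ∎

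## 4. Stratification and exact formulas

From now on, the character of $V$ is rational. Every reflection then has order $2$.

**Lemma 4.1.** *Let $R\triangleleft H$ be generated by reflections, and let $V_R$ be the $R$-stable complement of $V^R$. Then $V_R$ has an $H$-stable rational form, and $R$ is a Weyl group. Moreover $H=R\rtimes H_0$, where $H_0$ is the stabilizer of a chamber. An element of $H_0$ stabilizing an irreducible factor acts on it by a Dynkin diagram automorphism preserving root lengths.*

*Proof.* Write $R=\prod R_i$ and $V_R=\bigoplus V_i$ with irreducible factors, and let $H_i$ be the stabilizer of $V_i$. The projector onto $V_i$ is $1-|R_i|^{-1}\sum_{g\in R_i}g$. So $H_i$ has rational character on $V_i$.

This irreducible representation occurs exactly once in the rational representation induced from the sign character of one reflection. It is therefore defined over $\mathbb Q$. Inducing gives the rational form of $V_R$.

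The splitting follows from the simple transitivity of $R$ on chambers. A rational isometry cannot exchange long and short root lines, because $2$ and $3$ are not rational squares. ∎

A *flat* is a subspace $X=V^A$ with $A\subset\Gamma$. Let $\Gamma_X$ and $N_X$ be its pointwise and setwise stabilizers. Call $X$ *special* if $\Gamma_X$ is special. A flat containing a special flat is special, since parabolic subgroups of special groups are special.

Let $m(X)$ be the weight of the homomorphisms $G\to N_X$ with $V^{\rho(I)}=X$. Let $k(X)$ be the number of $N_X$-classes of elements with $V^g=X$. Summing over $\Gamma$-orbits of flats gives
$$M(K,\Gamma)-T_\Gamma(q^{-1})=\sum_{[X]}q^{-\operatorname{codim}X}\,(m(X)-k(X)).\tag{6}$$
By Proposition 3.1, every $m(X)$ is $O(1)$.

Write $g=g_pg_{p'}$ for the decomposition into $p$-part and prime-to-$p$ part. Call $\rho$ *exotic* if $V^Q$ is not special, and call $g$ *exotic* if $V^{g_p}$ is not special. Let $m_{\rm ex}(X)$ and $k_{\rm ex}(X)$ be the exotic parts of $m(X)$ and $k(X)$.

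**Proposition 4.2.** *For every $K$ and every flat $X$,*
$$m(X)-m_{\rm ex}(X)\le k(X)-k_{\rm ex}(X).$$
*Equality holds if $\Gamma$ has rational character table.*

*Proof.* We compare $G$ with $G'=\mathbb Z_p\times G^t$. Regard $\mathbb Z_p$ as the wild inertia group of $G'$, and give all its homomorphisms Swan conductor zero.

A homomorphism from $G'$ to a finite group is a pair $(g,h)$ with $hgh^{-1}=g_pg_{p'}^q$, where $g$ generates the inertia image. A conjugacy class of $g$ has weight $1$ if it is stable under $g\mapsto g_pg_{p'}^q$, and weight $0$ otherwise. With a rational character table, every class is stable. So it suffices to show that the non-exotic part of $m(X)$ is the same for $G$ and $G'$.

Fix a special flat $Y$ and a representation $\sigma:G^t\to GL(Y)$. Let $\Sigma(Y,\sigma)$ be the sum of $q^{-s(\rho)}$ over homomorphisms to $\Gamma$ that stabilize $Y$ and act on it by $\sigma$. We claim that this sum is the same for $G$ and $G'$.

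Put $R=\Gamma_Y$, and write $N_Y=R\rtimes N_0$ as in Lemma 4.1. Both sums vanish unless $\sigma$ comes from a homomorphism $\rho_0:G^t\to N_0$. In that case the relevant $\rho$ are the products $z\rho_0$ with $z\in Z^1(G,R)$.

Choose one factor $R_i$ from each $G$-orbit of irreducible factors of $R$. Its stabilizer is $G_{L_i}$ for a tame extension $L_i/K$. By nonabelian Shapiro's lemma (compare [W, §2]), the map
$$Z^1(G,R)\to\prod_iZ^1(G_{L_i},R_i)$$
is surjective, with fibres of size $|R|/\prod_i|R_i|$.

By Lemma 4.1, $\rho_0(G_{L_i})$ acts on $V_i$ through $\{1,-w_0\}$ in type $A$, where $w_0$ is the longest element. It acts trivially in type $B$. So its action on $R_i$ is conjugation by a tame homomorphism $\varepsilon_i:G_{L_i}\to\langle w_0\rangle$. The map $z_i\mapsto z_i\varepsilon_i$ identifies cocycles with homomorphisms $G_{L_i}\to R_i$, and does not change the action of wild inertia on $V_i$.

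Since $\delta_{L_i}=0$, formula (2) and Lemma 2.1 give
$$\Sigma(Y,\sigma)=|R|\prod_i\#\{\text{conjugacy classes of }R_i\}.$$
The same calculation gives the same answer for $G'$, because each $R_i$ has rational character table. This proves the claim.

Let $\Sigma^*(Y,\sigma)$ be the part of the sum with $V^Q=Y$. Then $\Sigma(Y,\sigma)$ is the sum of $\Sigma^*(Y',\sigma')$ over flats $Y'\supset Y$ and tame extensions $\sigma'$ of $\sigma$. By induction on codimension, $\Sigma^*(Y,\sigma)$ is the same for $G$ and $G'$ whenever $Y$ is special. Summing over the pairs with $Y^{\sigma(I)}=X$ finishes the proof. ∎

**Corollary 4.3.** *If a Sylow $p$-subgroup of $\Gamma_X$ fixes a special flat pointwise, then $m(X)\le k(X)$. Equality holds if $\Gamma$ has rational character table.*

*Proof.* There are no exotic terms. ∎

**Proof of the first assertion of Theorem B.** The case of $G_2$ at $3$ is [K, Prop. 9.2]. In every other non-torsion case, a Sylow $p$-subgroup of $W$ lies in a special parabolic subgroup. This is clear in types $A$ and $B$, and when $p\nmid|W|$. In the remaining cases, comparison of orders shows that one can take:

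- $A_{n-1}\subset D_n$ for odd $p$;
- $A_4\subset E_6$ for $p=5$;
- $A_6\subset E_7$ for $p=5,7$;
- $A_6\subset E_8$ for $p=7$.

Weyl groups have rational character tables, so Corollary 4.3 and (6) give the formula. ∎

## 5. Flats that lose mass

Say that $X$ has *defect at least $n$ at $p$* if
$$m(X)\le k(X)-n+O(q^{-1})$$
for all $K$ of residue characteristic $p$. By Proposition 4.2, it suffices to prove this inequality for $m_{\rm ex}$ and $k_{\rm ex}$.

Put $P=\Gamma_X$. In this section we replace $V$ by the $P$-stable complement of $X$, of dimension $r$. We replace $N_X$ by its image $H$ on that complement, whose character is still rational. Then:

- $m(X)$ is the weight of the elliptic $\rho:G\to H$ with $\rho(I)\subset P$;
- $k(X)$ is the number of $H$-classes of elliptic elements of $P$.

Indeed, $P$ injects into $H$, and a lift to $N_X$ with inertia in $P$ amounts to an arbitrary lift of Frobenius.

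By Lemma 4.1, $H=P$ when $P$ has type $G_2$, $F_4$ or $E_8$. In type $D_4$ we have $H\subset W(F_4)$. In type $E_6$ we have $H\subset P\times\{\pm1\}$, and an unramified twist reduces us to $H=P$. Facts about conjugacy classes in Weyl groups are taken from [C].

### 5.1. Free actions

**Lemma 5.1.** *Let $r\ge2$. Suppose that $\rho$ is dominant and that $Q\ne1$ acts freely on $V\setminus\{0\}$. Let $u$ be the largest break. Then one of the following holds.*

(i) *$p$ is odd, $|Q|=p$, $r=p-1$, $u=1/(p-1)$, and $t$ acts on $Q$ by $\theta(u)$.*

(ii) *$r=2$ and $Q$ is the quaternion group $Q_8$. If also $t=1$, then $u=3/2$.*

*Proof.* We have $s=ru$. The group $Q$ is cyclic or generalized quaternion, say of order $p^b$. If it has an element of order $p^i$, then $\varphi(p^i)$ divides $r$, by rationality.

Let $p$ be odd. Then $t$ has a single eigenvalue on the factors of $Q$, and it lies in $\mathbb F_p^\times$. Suppose it equals $\theta(j)$ for exactly $n$ values $j\in(0,u]$. Then $d\le bn$, so $n\ge1$ and $u\ge n-1+1/(p-1)$. Hence
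$$s\ge p^{b-1}\big((p-1)(n-1)+1\big)\ge bn,$$
and equality forces (i).

Let $p=2$, and suppose $t$ centralizes $Q$. All breaks are at least $1$, and $d\le b(u+1)/2$. If $b=1$, then $d\le u<s$, which is excluded. If $b\ge2$, then $Q$ is not elementary abelian. So $u>1$ and $d<bu$, which forces $b>r$. But $r\ge2^{b-1}$ in the cyclic case and $r\ge2^{b-2}$ in the quaternion case. Thus $Q=Q_8$ and $r=2$.

Now $s=2u$ is an integer, at least $3$. For $u<3$ we have $d\le3$. For $u=3$ we have $d\le4$, since $Q^u=\{\pm1\}$. For $u>3$ we have $d\le3(u+1)/2<s$. So $u=3/2$.

Finally, if $p=2$ and $t$ acts nontrivially, then $Q=Q_8$, since the other groups have no nontrivial automorphism of odd order. The eigenvalues are the three cube roots of unity, so $d\le3u$. As $r$ is even, $r=2$. ∎

**Proposition 5.2.** *Suppose $r\ge2$ and $P$ acts freely on $V\setminus\{0\}$. Then $X$ has defect at least $0$ at every odd prime, and defect at least $1$ at some prime.*

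*Proof.* Here the exotic homomorphisms are the wild ones, and the exotic elements are those of order divisible by $p$.

Let $p$ be odd. Case (i) requires that $r=p-1$, and that some element of $P$ induce an automorphism of order $p-1$ on a subgroup $A$ of order $p$. If this condition fails, the wild homomorphisms are negligible. The defect is then at least $0$, and at least $1$ if $p$ divides $|P|$. This supplies the required prime when $|P|$ is odd. It also does so for $P\cong SL_2(\mathbb F_3)$, with $p=3$.

Suppose the condition holds. Then $A$ is a Sylow subgroup, since $\varphi(p^2)>r$. Its eigenspaces are lines, so $C_P(A)$ is abelian, and hence cyclic. Rationality gives $\varphi(|C_P(A)|)\le p-1$, so $|C_P(A)|\le2p$. Thus $tA$ has at most two possible values, and Lemma 3.2 gives $m_{\rm ex}\le2+O(q^{-1})$. On the other hand, $|P|$ is even, so $-1\in P$ and $P$ has elements of orders $p$ and $2p$. Hence $k_{\rm ex}\ge2$.

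It remains to find a prime when $|P|$ is even and $P\not\cong SL_2(\mathbb F_3)$. Take $p=2$. The element $-1$ is exotic. The wild homomorphisms are negligible unless $r=2$ and $Q_8\subset P$.

In that last case, freeness and rationality give $P\subset SL_2(\mathbb C)$, with element orders in $\{1,2,3,4,6\}$. The classification of finite subgroups of $SL_2(\mathbb C)$ then gives $P=Q_8$. Lemma 3.2 with $u=3/2$ gives $m_{\rm ex}\le1+O(q^{-1})$, while $k_{\rm ex}\ge2$. ∎

### 5.2. The prime $2$

**Proposition 5.3.** *If $P$ has type $G_2$, $D_4$ or $F_4$, then $X$ has defect at least $1$ at $2$.*

*Proof.* The values of $k(X)$ are $3$, $3$ and $9$. The three elliptic classes in type $D_4$ have different orders, so $H$ does not fuse them.

In type $G_2$, the tame elliptic homomorphisms have $t$ of order $3$, and weight at most $1$. If $Q\ne1$, then $\rho(I)$ is abelian. The case $Q=\{\pm1\}$ is negligible by Lemma 5.1. If $Q$ is generated by one reflection, then $t=1$ and $\rho$ is not elliptic. The only other possibility for $Q$ is the self-normalizing subgroup $W(A_1\times A_1)$, which contributes at most $1$ by Lemma 2.1. So $m(X)\le2+O(q^{-1})$.

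For the other two types, identify the real reflection representation of $W(F_4)$ with the quaternions, with the Hurwitz units as short roots. The twelve short root lines split into three orthogonal frames, and so do the twelve long root lines. The actions on short and long frames give a surjection
$$(\pi_1,\pi_2):W(F_4)\to S_3\times S_3.$$
Its kernel is the extraspecial group $E=\{x\mapsto axb^{-1}:a,b\in Q_8\}$ of order $32$. Also $\ker\pi_1=W(D_4)$. A real isometry normalizing $W(F_4)$ exchanges $\pi_1$ and $\pi_2$.

**Step 1: the case $Q\subset E$.** Let $\rho$ be dominant and elliptic. Noncentral elements of $E$ have trace zero. So for a subgroup $A\subset E$ we have $c(A)=4$ if $-1\in A$. Otherwise $|A|\le4$ and $c(A)=4-4/|A|$. We can write $t(x)=axb^{-1}$ with Hurwitz units satisfying $a^3=b^3=1$.

*Suppose $t=1$.* All breaks are at least $1$, so
$$s-d\ge\big(c(Q)-\log_2|Q|\big)+\sum_{j=3,5,\dots}\big(2c(Q^j)-\log_2|Q^j|\big).$$
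The first term is positive for $1<|Q|\le8$, and is always at least $-1$. Each nonzero later term is at least $3$. Hence $Q^3=1$ and $|Q|\ge16$. Then $Q$ is nonabelian, so $-1\in Q^{1+}$ and $s>4$. This forces $Q=E$ and $s=5$.

After an unramified base change, $V=\operatorname{Ind}_{L/K}\chi$, with $L/K$ totally ramified biquadratic and $\chi$ ramified quadratic. If $u_1\le u_2$ are the integral breaks of $L/K$, counted with multiplicity, then (2) gives
$$5=u_1+2u_2+s(\chi).$$
So $s(\chi)=2$. This is impossible, since $v_L(2)>1$ implies $U_L^2\subset(U_L^1)^2U_L^3$. Thus $t\ne1$.

*Suppose exactly one of $a,b$ is nontrivial.* A $t$-stable subspace of $E/\{\pm1\}$ is the sum of its intersections with the images of the two factors $Q_8$. So every $t$-stable subgroup not contained in $\{\pm1\}$ has an element of order $4$.

If $Q\ne1$ has largest break $u$, it follows that $Q^u=\{\pm1\}$ and $s=4u$. Also $u\ge1/3$. We have $\mu(E,j)=3$ for integers $j$, and $\mu(E,j)=1$ for the other $j\in\frac13\mathbb Z$. This gives:

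| range of $u$ | $u<1$ | $u=1$ | $1<u<5/3$ | $u\ge5/3$ |
|---|---|---|---|---|
| upper bound for $d$ | $1$ | $2$ | $4$ | $\lceil u\rceil+\frac32(u+1)$ |

Each bound is less than $4u$. So $Q=1$.

*Suppose $a$ and $b$ are both nontrivial.* Then $t$ fixes a plane in $V$ and no nonzero vector of $E/\{\pm1\}$. A nontrivial $t$-stable subgroup $A\subset E$ therefore has $c(A)\ge3$. Moreover $\mu(A,j)\le1$, except that $\mu(E,j)=2$ for nonintegral $j\in\frac13\mathbb Z$.

Ellipticity forces $c(Q)=4$, because $t$ acts trivially on any real line it preserves. All breaks are at least $1/3$, so
$$s-d\ge\Big(\tfrac43-\mu(Q,\tfrac13)\Big)+\sum_{j=1,\frac53,\frac73,\dots}\Big(\tfrac23c(Q^j)-\mu(Q^j,j)\Big).$$
The terms of the sum are nonnegative, and the term $j=1$ is at least $1$ if $Q^1\ne1$. Hence $Q=E$, $Q^1=1$ and $s=d=2$. All breaks are then at most $2/3$.

Now apply Lemma 3.2(b) with $A=E$, taking $u<1/3$ in the second case and $u=2/3$ in the third. Up to $O(q^{-1})$, the elliptic $\rho$ with $Q\subset E$ have weight at most the number of classes of elements of order $3$ in $P/E$. This number is $1$ for $D_4$ and $3$ for $F_4$.

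**Step 2: the case where $\pi_1\rho$ is wild.** Consider elliptic homomorphisms to $W(F_4)$ with this property. The image of $\pi_1\rho$ has order $2$, so $\rho$ stabilizes exactly one short frame. We may count in its stabilizer $W(B_4)$. On this group, $\pi_1$ is the product of the signs, and $\pi_2$ is the composite $W(B_4)\to S_4\to S_3$.

Write $V=\bigoplus\operatorname{Ind}_{L_i/K}\chi_i$, with inertia partition $\lambda$, as in Lemma 2.1. A field $L$ has $2(q_L-1)$ quadratic characters of Swan conductor $1$. They carry the fraction $1-q_L^{-1}$ of the weight of its ramified quadratic characters. So, outside a negligible set, every $s(\chi_i)$ equals $1$.

By the transfer formula, $\pi_1\rho$ corresponds to $\prod_i\chi_i|_{K^\times}$. If $L_i/K$ is ramified, then $U_K^1\subset U_{L_i}^2$, and the $i$-th factor is unramified. Hence $\lambda$ has a part equal to $1$.

The possibilities are $(1,1,1,1)$, $(3,1)$ and $(2,1,1)$, each of weight at most $1$. In these cases $\pi_2\rho$ is respectively unramified, tamely ramified and nontrivial on inertia, and wild. The same conclusions hold with $\pi_1$ and $\pi_2$ exchanged.

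**Step 3: conclusion.** For $F_4$, up to negligible sets, we have the following bounds:

- weight at most $3$ when $Q\subset E$;
- weight at most $3$ when $\pi_2\rho$ is wild;
- weight at most $2$ when $\pi_1\rho$ is wild and $\pi_2\rho$ is tame.

Thus $m(X)\le8+O(q^{-1})$.

For $D_4$, the map $\pi_1\rho$ is unramified. If $Q\not\subset E$, then $\pi_2\rho$ is wild. By Step 2, outside a negligible set, $\rho$ stabilizes a unique long frame and inertia is diagonal in that frame.

The group $H$ is transitive on long frames. A frame stabilizer has the form $\{\pm1\}^4\rtimes C$ with $C\subset S_4$. For each of the $|C|$ unramified homomorphisms to $C$, Shapiro's lemma and Lemma 2.1 show that the elliptic lifts have $\sum q^{-s}=2^4$. Their total weight is therefore $1$. With Step 1, this gives $m(X)\le2+O(q^{-1})$. ∎

### 5.3. Odd torsion primes

**Proposition 5.4.** *If $(P,p)$ is $(W(F_4),3)$, $(W(E_6),3)$ or $(W(E_8),5)$, then $X$ has defect at least $1$ at $p$.*

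*Proof.* By the list at the end of §4, every $p$-subgroup of a proper parabolic subgroup lies in a special parabolic subgroup. So $\rho$ is exotic exactly when $V^Q=0$.

There are exotic elements of the following orders:

- $3,6,12$ in $F_4$;
- $3,6,9,12$ in $E_6$;
- $5,10,15,20,30$ in $E_8$.

These are powers of Coxeter elements, except for the elements with cyclotomic characteristic polynomials $\Phi_9$ and $\Phi_{20}$. It therefore suffices to bound the weight of the dominant exotic homomorphisms by $2$, $3$ and $4$, respectively.

Let $A=C_p^n$ be the Sylow subgroup of the subsystem group of type $2A_2$, $3A_2$ or $2A_4$, respectively. Thus $V=\bigoplus_{i=1}^nV_i$, where $\dim V_i=p-1$ and the $i$-th factor of $A$ acts only on $V_i$. A Sylow subgroup of $P$ is $A$ for $F_4$ and $E_8$, and is $C_3\wr C_3$ for $E_6$.

A cyclic $Q$ with $V^Q=0$ acts freely, and is excluded by Lemma 5.1. Three cases remain, the last two only in $E_6$.

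**Case 1: $Q=A$.** The element $t$ acts monomially on $\mathbb F_p^n$, with cycles of length $l\le2$. For one cycle, let $\nu\in\mathbb F_p^\times$ be the product of its entries. Let $u$ be the largest number for which $Q^u$ projects nontrivially to its coordinates. This cycle contributes $l(p-1)u$ to $s$.

Its eigenvalues are simple, and are the $\theta(j)$ with $\theta(j)^l=\nu$. These $j$ form a coset of $\frac1l\mathbb Z$ in $\frac1{l(p-1)}\mathbb Z$. If $b$ of them lie in $(0,u]$, the cycle contributes at most $b$ to $d$. For $b\ge1$,
$$l(p-1)u\ge(p-1)(b-1)+1\ge b.$$
Dominance therefore forces, on every cycle,
$$b=1,\qquad u=\frac1{l(p-1)},\qquad \nu=\theta\Big(\frac1{p-1}\Big).$$
By Lemma 3.2(b), with breaks bounded by $1/(p-1)$, each resulting class in $N_P(A)/A$ has weight at most $1$.

The subsystem group induces all diagonal matrices on $A$. So the class of $t$ in $N_P(A)/C_P(A)$ is determined by the class of its underlying permutation. There is one possibility in $F_4$, whose two factors have different root lengths. There are at most two in $E_6$ and $E_8$: the identity and a transposition.

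The torsion subgroup of the centralizer of $A$ in $GL_r(\mathbb Q)$ is $A\times\{\pm1\}^n$. A sign vector other than $\pm1$ cannot belong to $P$. It would lie in a parabolic subgroup of type $A_2$, $2A_2$ or $A_4$, and would act as $-1$ on its root space. Hence $|C_P(A)/A|=2$ in $F_4$ and $E_8$. In $E_6$ this order is $1$, because $-1\notin W(E_6)$.

Case 1 thus contributes at most $2$, $2$ and $4$, respectively. This finishes $F_4$ and $E_8$.

**Case 2: $Q\cong C_3^2$ in $E_6$.** The characters of $Q$ in $V$ form either three distinct inverse pairs, or two pairs with different multiplicities. Since $t$ has order prime to $3$, it fixes a pair. So its eigenvalues on $Q$ are $\pm1$, and $Q^{1/2}=Q$.

Every subgroup $B\subset Q$ satisfies $c(B)\ge2\dim B$, with strict inequality for $B=Q$. Summing over positive $j\in\frac12\mathbb Z$ gives
$$d\le\sum_j\dim Q^j<\tfrac12\sum_jc(Q^j)\le s.$$
So this case contains no dominant homomorphism.

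**Case 3: $Q$ is nonabelian in $E_6$.** Then $V$ is the sum of a faithful irreducible three-dimensional representation of $Q$ and its dual. The centre of $Q$ acts freely and meets every nontrivial normal subgroup. Hence $s=6u$, where $u$ is the largest break. The Frattini quotient of $Q$ is $\mathbb F_3^2$.

Suppose $t$ is reducible on this quotient. Then $t^2$ centralizes $Q$. Also $t$ has a nontrivial fixed point, since a group with a fixed-point-free involution is abelian. The smallest break is at least $1/2$, so $u>1/2$. Now:

- if $u<1$, then $d\le3$;
- if $1\le u<2$, then $d\le4$, since $3/2\notin J$;
- if $u\ge2$, then $d\le4\lceil u\rceil$.

In each case $d<6u$, contrary to dominance.

So $t$ is irreducible on the Frattini quotient, where it has order $4$ or $8$. Then $Q$ has no characteristic subgroup of index $3$. This excludes $C_3\wr C_3$ and its extraspecial subgroups of exponent $9$. Hence $Q$ is its unique extraspecial subgroup of order $27$ and exponent $3$.

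The bound $6u\le d\le3\lceil u\rceil$ gives $u\le1/2$. Only $j=1/8,1/4,1/2$ can then contribute to $d$, each at most once, and the first two cannot both contribute. So $d\le2$ and $u\le1/3$, which in turn gives $d\le1$. Therefore $s=d=1$ and $u=1/6$. The eigenvalues of $t$ on the Frattini quotient are $\theta(1/8)$ and $\theta(3/8)$.

The centralizer of $Q$ in $GL_6(\mathbb Q)$ is $\mathbb Q(\sqrt{-3})^\times$, and $-1\notin P$. So $N_P(Q)/Q$ embeds in $\operatorname{Out}(Q)=GL_2(\mathbb F_3)$. It has elements of orders $3$ and $8$, so it is the whole group. The eigenvalues therefore determine a single conjugacy class, of weight at most $1$ by Lemma 3.2(b).

The total for $E_6$ is at most $2+1=3$. ∎

## 6. Proofs of the theorems

By (6) and Proposition 3.1, inequality (1) holds at $p$ under the following two conditions:

- every flat of codimension at most $r$ has defect at least $0$;
- some flat of codimension $r$ has defect at least $1$.

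**Proof of the second assertion of Theorem B.** Take $p$ and $r$ from the table. There is a parabolic subgroup of rank $r$ of the following type:

- $G_2$, $D_4$ or $F_4$ if $p=2$;
- $F_4$ or $E_6$ if $p=3$;
- $E_8$ if $p=5$.

The corresponding flats have defect at least $1$, by Propositions 5.3 and 5.4.

Every other parabolic subgroup of rank at most $r$ is special if $p=2$. Its factors have types $A,B,D$ if $p=3$, and types $A,D,E_6,E_7$ if $p=5$. By the list at the end of §4, Corollary 4.3 applies to all of them. This proves (1). ∎

**Proof of Theorem A.** Special groups are uniform by [Bh, K]. A uniform group has rational character table, and its polynomial is $T_\Gamma$ [K, Cor. 5.4, 5.5]. It remains to prove (1) when $V$ has rational character and $\Gamma$ is not special.

Let $r$ be the least codimension of a non-special flat. Let $X$ be any non-special flat of that codimension, and let $P=\Gamma_X$ act on the complement of $X$. By minimality, the stabilizer in $P$ of every nonzero vector of this complement is special. In particular, it is generated by reflections. Let $R$ be the subgroup generated by all reflections in $P$.

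If $R=1$, then $P$ acts freely and $r\ge2$.

If $R\ne1$, write $P=R\rtimes P_0$ as in Lemma 4.1. The chamber stabilizer $P_0$ fixes a nonzero vector, so $P_0\subset R$, and hence $P_0=1$. Thus $P$ is a non-special Weyl group whose proper parabolic subgroups are all special. It is irreducible. Since $D_n$ ($n\ge5$) and $E_n$ properly contain a parabolic subgroup of type $D_4$, its type is $G_2$, $D_4$ or $F_4$.

Every such $X$ has defect at least $0$ at every odd prime. For free actions this is Proposition 5.2. For $F_4$ at $3$ it is Proposition 5.4. For $G_2$ at $3$, it follows from Kedlaya's formula and (6), because the other strata of $W(G_2)$ are special and $H=P$. All remaining cases follow from Corollary 4.3.

Every such $X$ also has defect at least $1$ at some prime, by Propositions 5.2 and 5.3. If one of them has defect at least $1$ at an odd prime, choose that prime. Otherwise all of them have defect at least $1$ at $2$, and we choose $p=2$. Special flats have defect at least $0$ at every prime. Both conditions above are therefore satisfied, and (1) follows. ∎

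## 7. A remark on irrational characters

The rationality hypothesis in (1) cannot be dropped. Suppose $x^m-1$ splits over $K$. By class field theory, the number of characters of $\mathcal O_K^\times$ of order dividing $m$ and conductor at most $i$ is $q^i\operatorname{vol}\{x\in\mathcal O_K:v(x^m-1)\ge i\}$. Partial summation gives
$$M(K,\mu_m)=(1-q^{-1})\Big(1+\int_{\mathcal O_K}v(x^m-1)\,dx\Big)=1+\frac{m-1}q,$$
since each linear factor contributes $1/(q-1)$ to the integral. The argument of Lemma 2.1, with Artin conductors, then yields
$$\sum_{n\ge0}M(K,\mu_m\wr S_n)\,x^n=\prod_{e\ge1}(1-x^eq^{1-e})^{-1}(1-x^eq^{-e})^{1-m}.$$
So $\mu_m\wr S_n$ is uniform over a cyclotomic base, in the sense suggested in [K, Remark 7.2]. The classification over cyclotomic bases for irrational characters is not settled here.
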